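\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ep}{\bm{\epsilon}}
\newcommand{\bl}{{\bm l}}
\newcommand{\bmm}{{\bm m}}
\newcommand{\bo}{{\bm o}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bh}{{\bm h}}
\newcommand{\one}{{\bm 1}}
\newcommand{\zero}{{\bm 0}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
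\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Reduced hypercube structures of discrete Painlev\'e systems]
{Reduced hypercube structures and Lax pairs for all elliptic and $q$-Painlev\'e surface types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ten elliptic and multiplicative surface types in Sakai's classification carry discrete Painlev\'e equations.
For each of them, we show that every translation is induced by a shift in a periodically reduced system of ABS equations on a hypercubic lattice.
In particular, the elliptic Painlev\'e equation with all eight parameters is obtained from the equation $Q4$.
The translations of each type share one spectral problem, and the matrices of their Lax pairs factorize into Lax matrices of quad-equations.
\end{abstract}

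\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quad-equations classified by Adler, Bobenko and Suris (ABS) \cite{ABS,Boll} and the discrete Painlev\'e equations classified by Sakai \cite{Sakai} form two hierarchies, each headed by an elliptic equation.
Joshi, Nakazono and Shi \cite{JNS2} connected them at the surface type $A_4^{(1)}$.
They proved that a lattice built from the $\tau$ functions of this type is a periodic reduction of $\bbZ^4$ with ABS equations on its faces, a property which they call a reduced hypercube structure.
From it they derived factorized Lax pairs, with a common spectral problem, for four $q$-Painlev\'e equations.

These theorems concern one surface type, and their lattice has rank three whereas the translation group has rank four.
In this paper, we prove results of the same kind for all elliptic and multiplicative types and for all translations.
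The main case joins the heads of the two hierarchies: we obtain Sakai's elliptic equation, with its full set of parameters, from $Q4$.

The difficulty in that case is that $Q4$ has no continuous symmetry acting on its lattice parameters, so the usual way of making a periodic reduction non-autonomous is not available.
We impose periodicity on the even vertices only.
The values there satisfy $Q4$ equations among themselves, and these involve only differences of the parameters.
The Painlev\'e equation then appears on an explicit invariant surface of solutions with a mirror symmetry.

\subsection{Elliptic and $q$-Painlev\'e equations}\label{sub:equations}
Let $X$ be a Sakai surface with anticanonical curve $D$, and let $D^\perp\subset{\rm Pic}(X)$ be the lattice orthogonal to the components of $D$.
We refer to \cite{Sakai,KNY} for the facts recalled here.
We always assume that $X$ is \emph{generic}, meaning that the period map on $D^\perp$, whose values are the root variables, is injective.
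``Very general'' means outside countably many proper subvarieties.

For the types $A_0^{(1)}$ and $A_0^{(1)\ast}$, the curve $D$ is irreducible.
Fix a Jacobi modulus $k$ with $k^2\neq1$, let $\Omega$ be the group of periods of $\sn$, and put $\vp={\rm cn}/{\rm dn}$.
This is an even function and a translate of $\sn$.
If $k\ne0$, then $D$ is the elliptic curve $\Gamma=\bbC/\Omega$ (type $A_0^{(1)}$).
If $k=0$, then $\sn=\sin$, $\vp=\cos$, and $D$ is the nodal curve $\Gamma$ with smooth part $\bbC/\Omega$ (type $A_0^{(1)\ast}$).

Let $\Lambda$ be the $E_8$ lattice, consisting of the vectors of $\bbZ^8\cup(\bbZ+\frac12)^8$ with even sum.
The exceptional curves $E_v$ of $X$ are labelled by $v\in\Lambda$, with $E_v\cdot E_w=\frac12|v-w|^2-1$, and $E_v$ meets $D$ at
\begin{equation}\label{eq:chi}
 \chi(v)=(a,v)+\tfrac12\de|v|^2 .
\end{equation}
Here $a=(a_1,\dots,a_8)$ are the parameters and $\de$ is the step.
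Genericity says that $a_1,\dots,a_8,\de$ are linearly independent over $\bbQ$ modulo $\bbQ\Omega$.
If $|v-w|^2=4$, then $E_v+E_w$ is a fibre of a conic bundle $f_n:X\to\bbP^1$ which depends only on $n=v+w$.
We normalize it by
\begin{equation}\label{eq:fn}
 f_n(\xi)=\vp\Big(\xi-\frac{\chi(v)+\chi(w)}2\Big),\qquad \xi\in D.
\end{equation}
Let $n'=(1,1,1,1,0,0,0,0)$ and $n''=(1,1,1,0,1,0,0,0)$.
The functions $(f,g)=(f_{n'},f_{n''})$ present $X$ as $\bbP^1\times\bbP^1$ blown up at eight points.
The discrete Painlev\'e equation attached to $v\in\Lambda$ is the birational map
\begin{equation}\label{eq:Tv}
 T_v:(a,f,g)\mapsto(a+\de v,\ f_{n'+2v},\ f_{n''+2v}).
\end{equation}
For $k\neq0$ and $|v|^2=2$, this is Sakai's elliptic Painlev\'e equation.

For the types $A_1^{(1)},\dots,A_7^{(1)},A_7^{(1)\prime}$, the curve $D$ is a cycle of $(-2)$-curves, and the period of $D$ is denoted by $q$.
The $q$-Painlev\'e equations are the \emph{translations}, that is, the Cremona transformations acting on $D^\perp$ by
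\begin{equation}\label{eq:transl}
 \al\mapsto\al+t(\al)D,\qquad t\in\Hom(D^\perp/\bbZ D,\bbZ).
\end{equation}
The remaining multiplicative type $A_8^{(1)}$ has no non-zero $t$.

\subsection{Main results}\label{sub:main}
We begin with the types $A_0^{(1)}$ and $A_0^{(1)\ast}$.
Put $s_{\al\be}=\sn\frac{\al-\be}2$ and
\begin{align}
 Q(u,u_1,u_2,u_3;\al,\be,\ga)
 ={}&s_{\al\be}(uu_1+u_2u_3)+s_{\be\ga}(uu_2+u_3u_1)+s_{\ga\al}(uu_3+u_1u_2)\notag\\
 &+s_{\al\be}s_{\be\ga}s_{\ga\al}(1+k^2uu_1u_2u_3).
\end{align}
This is the polynomial $Q4$ in Jacobi form \cite{Hie}, and it is $Q3$ when $k=0$.
Its variables range over $\bbP^1$, and formulas are homogenized when a value is infinite.

Let $\bbZ^{16}$ have the basis $\ep_i$, $i=\pm1,\dots,\pm8$.
Put $\one=\sum\ep_i$ and $a_{-i}=-a_i$.
A vertex $\bl=\sum l_i\ep_i$ is even or odd according to $|\bl|=\sum l_i$.
The edge from $\bl$ to $\bl+\ep_i$ carries the parameter $a_i+(l_i+\frac12)\de$.
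For a function $u$ on the even vertices, we impose on every $3$-cube the equation
\begin{equation}\label{eq:Q4}
 Q(u(\bl),u_{\al\be},u_{\be\ga},u_{\ga\al};\al,\be,\ga)=0.
\end{equation}
Here $\bl$ is an even vertex of the cube, $\al,\be,\ga$ are its edge parameters, and $u_{\al\be}$ is the value opposite to $\bl$ on the face with parameters $\al,\be$.
This is the tetrahedron relation of the $Q4$ system on $\bbZ^{16}$.
Moreover, the even vertices of a slab $l_i\in\{j,j+1\}$ form a copy of $\bbZ^{15}$, on whose faces \eqref{eq:Q4} is the usual $Q4$ equation.
Only differences of parameters occur in \eqref{eq:Q4}, so we can impose
\begin{equation}\label{eq:per}
 u(\bl+\one)=u(\bl).
\end{equation}

A \emph{staircase} is a sequence of odd vertices $\bmm_r=\bmm_{r-1}+\ep_{i_r}+\ep_{j_r}$, $r=1,\dots,8$, with $\bmm_8=\bmm_0+\one$.
Its sixteen values are $u(\bmm_{r-1}+\ep_{i_r})$ and $u(\bmm_{r-1}+\ep_{j_r})$.
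We use the staircase of Table \ref{tab:stair}, which starts at $\bmm_0=\ep_1+\ep_2+\ep_3$.
In the table,
\begin{equation}
 c_i=a_i+\tfrac\de2\ \ (i=1,2,3),\qquad c_i=a_i\ \ (i=6,7,8),\qquad
 \vp_{ij}^\pm=\vp\Big(\frac{c_i\pm c_j}2\Big).
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$r$&$(i_r,j_r)$&edge parameters&special values\\ \hline
1&$(4,5)$&$(\frac\de2+a_4,\ \frac\de2+a_5)$&$(f,g)$\\
2&$(6,-6)$&$(\frac\de2+c_6,\ \frac\de2-c_6)$&$(\vp_{78}^-,\vp_{78}^+)$\\
3&$(7,-7)$&$(\frac\de2+c_7,\ \frac\de2-c_7)$&$(\vp_{68}^+,\vp_{68}^-)$\\
4&$(8,-8)$&$(\frac\de2+c_8,\ \frac\de2-c_8)$&$(\vp_{67}^-,\vp_{67}^+)$\\
5&$(-5,-4)$&$(\frac\de2-a_5,\ \frac\de2-a_4)$&$(f,g)$\\
6&$(-1,1)$&$(\de-c_1,\ \de+c_1)$&$(\vp_{23}^-,\vp_{23}^+)$\\
7&$(-2,2)$&$(\de-c_2,\ \de+c_2)$&$(\vp_{13}^+,\vp_{13}^-)$\\
8&$(-3,3)$&$(\de-c_3,\ \de+c_3)$&$(\vp_{12}^-,\vp_{12}^+)$\\ \hline
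\end{tabular}
\medskip
\caption{The staircase and the special initial values.}
\label{tab:stair}
\end{table}

We call $P\in X$ \emph{admissible} if it lies neither on $D$ nor on any $E_v$.
For $v\in\Lambda$ and $c\in v_1+\bbZ$, we put
\begin{equation}
 \bo(v,c)=\sum_{i=1}^8\big((c+v_i)\ep_i+(c-v_i)\ep_{-i}\big).
\end{equation}
This defines an embedding of $\Lambda$ into $\bbZ^{16}/\bbZ\one$.

\begin{theorem}\label{thm:cube}
{\rm(i)} Very general values on the staircase extend to a unique solution of \eqref{eq:Q4} and \eqref{eq:per}, and each $u(\bl)$ is a rational function of them.

{\rm(ii)} Let $(f,g)$ be the coordinates of an admissible point and let $v\in\Lambda$.
The sixteen rational functions on the staircase shifted by $\bo(v,c)$ are regular at the special values of Table \ref{tab:stair}.
There they take the special values again, with $(a,f,g)$ replaced by $T_v(a,f,g)$.
\end{theorem}

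Solving $Q(u,u',y',y;\al,\be,z)=0$ for $y'$ gives the M\"obius transformation of $y$ with matrix
\begin{equation}\label{eq:L}
 L(u,u';\al,\be;z)=
 \begin{pmatrix}
 -s_{z\al}u-s_{\be z}u'&-s_{\al\be}(uu'+s_{\be z}s_{z\al})\\
 s_{\al\be}(1+k^2s_{\be z}s_{z\al}uu')&s_{\be z}u+s_{z\al}u'
 \end{pmatrix}.
\end{equation}
Let $L_r(z)$ be this matrix for the values and parameters in row $r$ of Table \ref{tab:stair}.
The spectral problem is
\begin{equation}\label{eq:spec}
 \Phi(z-\de)=A(z)\Phi(z),\qquad A(z)=A(z;a,f,g)=L_8(z)\cdots L_1(z).
\end{equation}
We write $\propto$ for equality up to a non-zero scalar function.

\begin{theorem}\label{thm:lax}
Let $v\in\Lambda$, let $c\in\{0,\frac12\}$ be congruent to $v_1$ modulo $\bbZ$, and let $(f,g)$ be the coordinates of an admissible point.
There is a product $B_v(z)$ of matrices \eqref{eq:L} and their inverses, whose arguments $u,u'$ are functions $f_n$ or constants, with the following property.
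Put $\overline A(z)=A(z;a+\de v,\overline f,\overline g)$.
Then the compatibility condition
\begin{equation}\label{eq:compat}
 \overline A(z-c\de)B_v(z)\propto B_v(z-\de)A(z)
\end{equation}
of \eqref{eq:spec} with $\overline\Phi(z-c\de)=B_v(z)\Phi(z)$ holds if and only if $(a+\de v,\overline f,\overline g)=T_v(a,f,g)$.
\end{theorem}

The other eight types come from a single system of $H3$ and $D4$ equations.
Take the lattice with basis $\ep_1,\dots,\ep_N,\ep_0,\ep_\infty$ and the vector
$\bp=\ep_1+\dots+\ep_N+r_0\ep_0+r_\infty\ep_\infty$, with the data of Table \ref{tab:types}.
If $0$ or $\infty$ is listed there as a \emph{scalar end}, that direction is omitted and its coordinate is set to zero.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccccccc|}
\hline
type&$A_1^{(1)}$&$A_2^{(1)}$&$A_3^{(1)}$&$A_4^{(1)}$&$A_5^{(1)}$&$A_6^{(1)}$&the two $A_7$ types\\ \hline
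$N$&8&6&4&3&2&1&0\\
$(r_0,r_\infty)$&$(0,0)$&$(0,0)$&$(0,0)$&$(0,1)$&$(1,1)$&$(1,2)$&$(1,3)$, $(2,2)$\\
scalar ends&$0,\infty$&$0$&--&--&--&--&--\\ \hline
\end{tabular}
\medskip
\caption{The data of the reductions for reducible $D$.}
\label{tab:types}
\end{table}

Write $U=U(\bl)$, $U_i=U(\bl+\ep_i)$ and so on.
Let $\ve=\ve(\bl)\in\{0,1\}$ be $|\bl|$ modulo $2$, and let $\al_i=\al_i(l_i)$.
The system is
\begin{subequations}\label{eq:HD}
\begin{align}
 \al_i(U_iU_{ij}-UU_j)&=\al_j(U_jU_{ij}-UU_i),\\
 \al_i(U_iU_{i\infty}-UU_\infty)&=U_\infty U_{i\infty},\\
 U_i(\ve\al_iU_{i0}+U)&=U_0\big(U_{i0}+(1-\ve)\al_iU\big),\\
 U_\infty(\ve U_{0\infty}+U)&=U_0U_{0\infty},
\end{align}
\end{subequations}
where $1\le i,j\le N$ and $i\ne j$.
With $p^2=q$ and constants $\la,\nu$, the reduction is
\begin{equation}\label{eq:red}
 \al_i(l)=p^{-l}\al_i(0),\qquad
 U(\bl+\bp)=\nu\,p^{-l_0-l_\infty}(\la q^{l_0})^{\ve}\,U(\bl).
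\end{equation}
Equations \eqref{eq:HD} are the conditions $M_j(\bl+\ep_i)M_i(\bl)=M_i(\bl+\ep_j)M_j(\bl)$, for all pairs of directions, on the matrices
\begin{equation}\label{eq:M}
 M_i=\begin{pmatrix}\al_i\mu\frac{U_i}U&1\\1&\al_i\mu\frac U{U_i}\end{pmatrix},\quad
 M_\infty=\begin{pmatrix}\mu\frac{U_\infty}U&1\\1&0\end{pmatrix},\quad
 M_0=\begin{pmatrix}\mu\frac{U_0}U&\ve\\1-\ve&\mu\frac U{U_0}\end{pmatrix}.
\end{equation}
For even $\bmm$, let $B_\bmm(\mu)$ be their product along a path from $\zero$ to $\bmm$.
Let $A_\bmm(\mu)$ be $\diag(1,\la q^{m_0})^{-1}$ times their product along a path from $\bmm$ to $\bmm+\bp$.

\begin{theorem}\label{thm:q}
Let $X$ be generic of a type in Table \ref{tab:types}.
For suitable $\al_i(0),\la,\nu$, the following hold.
\begin{itemize}
\item[(i)] A very general point $P\in X$ lifts to a nowhere vanishing solution of \eqref{eq:HD} and \eqref{eq:red}, and the matrix $A_\zero$ determines $P$.
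\item[(ii)] The shifts by even vectors $\bmm$ induce translations \eqref{eq:transl}, and every $t$ occurs.
\item[(iii)] All these translations share the spectral problem $\Phi(\mu/p)=A_\zero(\mu)\Phi(\mu)$.
The one attached to $\bmm$ is determined by $A_\bmm(\mu)B_\bmm(\mu)=B_\bmm(\mu/p)A_\zero(\mu)$.
\item[(iv)] If there is no scalar end, the first four values of $U$ on an increasing path from $\zero$ to $\bp$ determine the solution.
Modulo separate rescalings of the even and odd values, they are birational coordinates on $X$.
\end{itemize}
\end{theorem}

\begin{remark}
The reduced hypercube of \cite[\S4]{JNS2} is the hyperplane $l_0=0$ in the case $A_4^{(1)}$.
In the notation used there, put $l_\infty=l_4$ and $U={\rm i}^{l_1+l_2+l_3}h(l_4)/u$, where $h(l+1)=-{\rm i}K_lh(l)$.
The parameters $\al,\be,\ga,p$ of that paper are the reciprocals of our $\al_1,\al_2,\al_3,p$.
The direction $\ep_0$ supplies the fourth independent translation.
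\end{remark}

\subsection{Background}
Ramani, Carstea and Grammaticos \cite{RCG} found an elliptic difference equation by deautonomizing a reduction of $Q4$.
Its geometry and its relation to $Q4$ were worked out by Atkinson, Howes, Joshi and Nakazono \cite{AHJN}.
That equation, like the reduction of $Q3$ in \cite{HHNS}, has fewer parameters than its surface type allows.
Atkinson and Yamada \cite{AY} related the elliptic Cremona system to Yang--Baxter maps by a construction which is not a reduction.
We know of no earlier reduction of $Q4$ to the elliptic equation with all parameters.

Lax pairs for the elliptic equation are due to Yamada \cite{Yamada}, Rains \cite{Rains}, and Ormerod and Rains \cite{ORell}.
From the last two works we take the idea that the linear problem should have an infinite dihedral symmetry.
The Lax matrix of $Q4$ goes back to Nijhoff \cite{Nijhoff}, and the restriction of $Q4$ to even vertices was studied by Adler and Suris \cite{AS}.
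The product \eqref{eq:spec} has the shape of Sklyanin's double-row monodromy matrix.
Autonomous counterparts are the open boundary reductions of \cite{CKZ} and the description of the van Diejen model by an XYZ chain with boundaries in \cite{MZ}.

More is known for the multiplicative types.
Reductions of ABS equations were obtained for $A_5^{(1)}$ and $A_6^{(1)}$ in \cite{JNS1,JN}, for $A_4^{(1)}$ in \cite{JNS2}, and for $A_3^{(1)}$ in \cite{Ormerod}.
Ormerod and Rains \cite{OR} derived the $q$-Garnier system from the lattice Schwarzian KdV equation, and found equations of the types $A_0^{(1)\ast},\dots,A_3^{(1)}$ among the specializations of their Garnier systems.
Nakazono \cite{Nak1} generalized \cite{JNS2} to higher order.
In \cite{Nak2} he obtained the missing $A_4^{(1)}$ translation from parity-dependent equations similar to ours in the direction $\ep_0$.
What Theorem \ref{thm:q} adds is one system for all eight types, in which every translation is a lattice shift.
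Its linear problems are of the kind introduced in \cite{JS,SakaiA2,Murata}.
Our use of elementary transformations of bundles, and of Sakai surfaces as moduli spaces, follows Arinkin and Borodin \cite{AB} and Rains \cite{Rains}.

\subsection{Plan of the paper}
In \S\ref{sec:Q4}, we solve \eqref{eq:Q4} by means of ruled surfaces over $\Gamma$ and attach a mirror-symmetric lattice to each admissible point.
In \S\ref{sec:q}, we construct the lattices for the reducible types.
The three theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:end} discusses their scope.
The appendix identifies the moduli spaces used in \S\ref{sec:q}.

\section{Construction of the lattices of types $A_0^{(1)}$ and $A_0^{(1)\ast}$}\label{sec:Q4}
In this section, we interpret the variable of $Q4$ as the modulus of a ruled surface.
We then compare it with the functions $f_n$.

\subsection{Three-leg form}
Let $[z]$ be the Weierstrass sigma function of $\Omega$, or $\sin(z/2)$ if $k=0$, and write $[x\pm y]=[x+y][x-y]$.
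Let $\al,\be,\ga$ be pairwise incongruent modulo $\Omega$, and let $2\eta\notin\Omega$.
Define a M\"obius function $F_{\al\be}$ by
\begin{equation}
 F_{\al\be}(\vp(\xi))=\frac{[\xi\pm(\eta+\frac{\al-\be}2)]}{[\xi\pm(\eta-\frac{\al-\be}2)]}.
\end{equation}
The three-leg form \cite{ABS} states that $Q(\vp(\eta),u_1,u_2,u_3;\al,\be,\ga)=0$ is the equation
\begin{equation}\label{eq:leg}
 F_{\al\be}(u_1)F_{\be\ga}(u_2)F_{\ga\al}(u_3)=1
\end{equation}
with its denominators cleared.

To check this in our normalization, note that by the addition theorem $Q$ vanishes for every $u_3$ when $u=\vp(\eta)$, $u_1=\vp(\eta+\frac{\al-\be}2)$ and $u_2=\vp(\eta+\frac{\ga-\be}2)$.
By symmetry, $Q$ vanishes whenever one leg is $0$ and another is $\infty$.
Since $Q$ is multi-affine, $Q=0$ therefore says that the product of the legs is a constant.
The same identity, with the arguments permuted, shows that $Q$ vanishes for every $u$ at
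\begin{equation}\label{eq:seed}
 (u_1,u_2,u_3)=\big(\vp(\zeta-\tfrac{\al+\be}2),\ \vp(\zeta-\tfrac{\be+\ga}2),\ \vp(\zeta-\tfrac{\ga+\al}2)\big).
\end{equation}
At these points $F_{\al\be}=G_\be/G_\al$, where $G_\al=[\zeta-\al+\eta]/[\zeta-\al-\eta]$.
Hence the constant is $1$.

\subsection{Marked surfaces}
Let $\cO(d;s)$ be the line bundle on $\Gamma$ of a divisor of degree $d$ and sum $s$, supported on the smooth part.
A \emph{marked surface} is the surface $S$ of lines in a rank two bundle $V$ on $\Gamma$, together with a number $s\in\bbC$ such that $\det V\cong\cO(d;s)$.
We identify
\begin{equation}\label{eq:equiv}
 (V,s)\sim(V\otimes\cO(d';s'),\,s+2s').
\end{equation}
We call $S$ even or odd according to $d$, (semi)stable if $V$ is, and \emph{trivial} if it is isomorphic to $(\cO^2,0)$.

Let $\al\in\bbC$, and let $y$ be a point of the fibre of $S$ over $\al$.
The \emph{transformation over $\al$ with centre $y$} replaces $(V,s)$ by $(V',s-\al)$, where $V'\subset V$ consists of the sections whose value at $\al$ lies in $y$.
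By \eqref{eq:equiv}, its inverse is also a transformation over $\al$.
Transformations over incongruent points commute.
A map $\iota(z)=\pm z+b$ acts by $(V,s)\mapsto(\iota_\ast V,\pm s+db)$, and it carries transformations over $\al$ to transformations over $\iota(\al)$.

We use two facts, due to Atiyah \cite{Atiyah} for smooth $\Gamma$; see \cite{FMW,BK} for the nodal curve.
\begin{itemize}
\item[(B1)] For a given determinant of odd degree there is exactly one stable bundle of rank two, and its endomorphisms are scalars.
Thus there is a unique isomorphism between any two stable odd marked surfaces.
\item[(B2)] For a semistable even $S$ there is a unique $u(S)\in\bbP^1$ such that
\[
 \Hom\big(\cO(\tfrac d2;\tfrac s2+\xi),V\big)\ne0\iff\vp(\xi)=u(S).
\]
It is a morphism on the base of any family of such bundles.
For $k=0$, the value $\infty$ corresponds to non-invertible Jordan--H\"older factors.
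\end{itemize}
The value $u(S)$ is unchanged by the maps $\iota$.

\begin{lemma}\label{lem:stable}
Let $S$ be odd and stable.
\begin{itemize}
\item[(i)] Every transform of $S$ over $\al$ is semistable.
The map $\psi_\al$ which sends a centre to the value $u$ of the transform is an isomorphism from the fibre over $\al$ to $\bbP^1$.
\item[(ii)] Take centres over incongruent points $\al,\be$, with $\psi_\al=u$ and $\psi_\be=u'$.
The double transform is stable unless $(u,u')$ lies on the closure of the curve $\zeta\mapsto(\vp(\zeta+\frac\al2),\vp(\zeta+\frac\be2))$.
\end{itemize}
\end{lemma}
\begin{proof}
Rank one subsheaves of $V$ have degree at most $(d-1)/2$, so the transforms are semistable.
Let $\mathcal N$ be a line bundle of this degree.
By stability and the Riemann--Roch theorem, $\Hom(\mathcal N,V)$ is one-dimensional, and its generator does not vanish at $\al$.
It therefore factors through exactly one transform.
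Hence the morphism $\psi_\al$ takes each value $\vp(\xi)$ at exactly one point, which proves (i).

If the double transform is not stable, it contains a rank one subsheaf of degree $(d-1)/2$, and so do both single transforms.
If this subsheaf is $\cO(\frac{d-1}2;\frac s2+\zeta)$, then $u=\vp(\zeta+\frac\al2)$ and $u'=\vp(\zeta+\frac\be2)$.
If it is not invertible, then $k=0$ and $u=u'=\infty$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $S$ be obtained from the trivial surface $\Gamma\times\bbP^1$ by transformations over pairwise incongruent $z_1,\dots,z_r$ with centres $y_1,\dots,y_r\in\bbP^1$.
\begin{itemize}
\item[(i)] If $r=2$ and $y_1\ne y_2$, then $S$ is semistable and $u(S)=\vp(\frac{z_1-z_2}2)$.
\item[(ii)] If $r=3$ and the centres are distinct, then $S$ is stable.
\item[(iii)] If $r=4$ and no three centres coincide, then $S$ is semistable.
\item[(iv)] If $r=4$, $S$ is semistable and $y_1=y_2$, then $u(S)=\vp(\frac{z_1+z_2-z_3-z_4}2)$.
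\end{itemize}
\end{lemma}
\begin{proof}
A saturated rank one subsheaf of $\cO^2$ is either a constant line $y$ or has degree at most $-2$, since in the non-constant case its quotient has two independent sections.
The constant line $y$ meets the transformed bundle in the ideal sheaf of the points $z_j$ with $y_j\ne y$.
The four statements follow by comparing degrees and applying (B2) with $s=-\sum z_j$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $S$ be even, and choose centres over pairwise incongruent $\al,\be,\ga$.
If $S$ and the double transforms $S_{\al\be},S_{\be\ga},S_{\ga\al}$ are semistable, then
\[
 Q\big(u(S),u(S_{\al\be}),u(S_{\be\ga}),u(S_{\ga\al});\al,\be,\ga\big)=0.
\]
\end{lemma}
\begin{proof}
Normalize $d=s=0$.
Any two rank two bundles with trivial determinant are extensions of $\mathcal N^{-1}$ by $\mathcal N$ for one sufficiently negative line bundle $\mathcal N$.
Such extensions, with three centres, form an irreducible family, and semistability is an open condition.
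It is therefore enough to treat a general member.
Then $V=\cO(0;\eta)\oplus\cO(0;-\eta)$ with $2\eta\notin\Omega$, and the centres have finite non-zero slopes $y_\al,y_\be,y_\ga$.

Put $z_0=\frac{\al+\be}2-\xi$.
The maps $\cO(-1;-z_0)\to V$ are the pairs $(b_+[z-z_0-\eta],\,b_-[z-z_0+\eta])$ with $b_\pm\in\bbC$.
A non-zero one passes through the centres over $\al$ and $\be$ exactly when $y_\al/y_\be=F_{\al\be}(\vp(\xi))$.
By (B2), $F_{\al\be}(u(S_{\al\be}))=y_\al/y_\be$.
The product of the three such relations is \eqref{eq:leg}.
\end{proof}

\subsection{Periodic nets}
A \emph{wall} of $\bbZ^{16}$ is the set of edges from $l_i=j$ to $l_i=j+1$, for fixed $i$ and $j$.
Different walls have incongruent parameters.
A \emph{net} is a family of marked surfaces $S_\bl$, each of the parity of $\bl$ and all birationally identified over $\Gamma$, such that the surfaces at the ends of an edge differ by one transformation over its parameter.
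We write $u(\bl)=u(S_\bl)$ when $S_\bl$ is even and semistable.

A chain of transformations along an increasing path which crosses every wall extends uniquely to a net.
Indeed, near the parameter of a wall the chain has just two local models, one on each side, and $S_\bl$ must have the model on the side of $\bl$.

A \emph{symmetry} of a net consists of an automorphism $\sigma$ of the lattice graph, a map $\iota(z)=\pm z+b$ which transforms the edge parameters accordingly, and a birational map covering $\iota$ which induces isomorphisms $\iota_\ast S_\bl\cong S_{\sigma\bl}$.
By uniqueness, a symmetry of a chain is a symmetry of its net.
A net is \emph{periodic} if it has a symmetry with $\sigma\bl=\bl+\one$ and $\iota(z)=z+\de$.

\begin{lemma}\label{lem:face}
Let $\bmm$ and $\bmm'=\bmm+\ep_i+\ep_j$ be odd vertices of a face with parameters $\al,\be$, and suppose that $S_\bmm$ and $S_{\bmm'}$ are stable.
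For general $z$, the identification of their fibres over $z$ has the matrix $L(u(\bmm+\ep_i),u(\bmm+\ep_j);\al,\be;z)$ in the coordinates $\psi_z$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:Q} to $S_{\bmm+\ep_i}$, with the two centres given by the face and an arbitrary centre over $z$.
\end{proof}

From \eqref{eq:L} and the addition theorem,
\begin{equation}\label{eq:detL}
 \det L=s_{\be z}s_{z\al}H(u,u'),\qquad
 L\big|_{z=\al}=s_{\al\be}\begin{pmatrix}u'&-uu'\\1&-u\end{pmatrix},
\end{equation}
where $H$ is a non-zero biquadratic polynomial independent of $z$.

\begin{lemma}\label{lem:periodic}
Fix a staircase.
The periodic nets for which every $S_{\bmm_r}$ is stable are parametrized by their sixteen values, which fill a dense open set $\cU\subset(\bbP^1)^{16}$.
Each $u(\bl)$ is a rational function on $\cU$, regular wherever $S_\bl$ is semistable.
For a very general point of $\cU$, the function $u$ is the unique solution of \eqref{eq:Q4} and \eqref{eq:per} with these values.
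\end{lemma}
\begin{proof}
Start from a stable $S_{\bmm_0}$.
By Lemma \ref{lem:stable}, the values determine $S_{\bmm_1},\dots,S_{\bmm_8}$ successively, and these are stable on a dense open set $\cU$.
By (B1), there is a unique isomorphism from the translate of $S_{\bmm_0}$ by $\de$ to $S_{\bmm_8}$.
Its iterates continue the chain across all walls and give a periodic net.
This construction is algebraic over $\cU$, so $u(\bl)$ is regular on the open set where $S_\bl$ is semistable.

We show that this set is not empty.
For odd $\bmm$, the periodic nets with $S_\bmm$ stable are parametrized in the same way by an open set $\cU_\bmm\subset(\bbP^1)^{16}$ of values $u(\bmm+\ep_i)$.
If $\bmm'=\bmm+\ep_i+\ep_j$ with $i\ne j$, a staircase beginning with $\bmm,\bmm'$ gives a non-empty open set common to $\cU_\bmm$ and $\cU_{\bmm'}$.
Such steps connect all odd vertices, so all the $\cU_\bmm$ are birationally identified with $\cU$.
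Thus in a very general net every odd surface is stable, and every even surface is semistable by Lemma \ref{lem:stable}.
Lemma \ref{lem:Q} gives \eqref{eq:Q4}, and periodicity gives \eqref{eq:per}.

For uniqueness, consider a face as in Lemma \ref{lem:face} and a direction $h\ne i,j$ with parameter $z$.
Equation \eqref{eq:Q4} says that $L$ maps $u(\bmm+\ep_h)$ to $u(\bmm'+\ep_h)$, and $L$ is invertible for very general data.
Hence the values on any staircase starting at $\bmm$ determine the sixteen values $u(\bmm+\ep_h)$, and conversely.
By \eqref{eq:per}, we may also move the starting point along a staircase.
These operations reach every vertex.
\end{proof}

\subsection{The mirror-symmetric net}
We call $\bo(v,c)$ a \emph{node} of height $c$.
For $c\in\frac12\bbZ$, the \emph{mirror} $\sigma_c$ is given by $(\sigma_c\bl)_i=2c-l_{-i}$.
It fixes the nodes of height $c$ and acts on the edge parameters by $z\mapsto2c\de-z$.
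The mirrors are the reflections in the dihedral group generated by $\sigma_0$ and $\sigma_{1/2}$, and $\sigma_{1/2}\sigma_0$ is the shift by $\one$.

Let $\ka\in\{\pm1\}^8$ have an even number of minus signs.
The $8$-cube with lower node $\bo(v,c)$ and upper node $\bo(v+\frac\ka2,c+\frac12)$ is called a \emph{cell}.
Its vertices and edge parameters are
\[
 \bo_I=\bo(v,c)+\sum_{i\in I}\ep_{\ka_ii}\quad(I\subset\{1,\dots,8\}),\qquad
 \al_i=\ka_i(a_i+\de v_i)+(c+\tfrac12)\de.
\]
Let $\ka_I$ be obtained from $\ka$ by setting the entries outside $I$ to zero.
Put $E_I=E_{v+\ka_I}$ for $|I|=2$, and $f_I=f_{2v+\ka_I}$ for $|I|=4$.
The label $2v+\ka_I$ equals $(l_i-l_{-i})_{i=1}^8$ at $\bl=\bo_I$.
It therefore depends only on the vertex, and it is preserved by the mirrors.

By \eqref{eq:chi}, $E_{ij}$ meets $D$ at $\al_i+\al_j$ plus a constant of the cell.
Hence, for any four distinct indices, written as $1,2,3,4$,
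\begin{equation}\label{eq:fibre}
 E_{12}+E_{34}\ \text{ is the fibre of $f_{1234}$ over }\ \vp\Big(\frac{\al_1+\al_2-\al_3-\al_4}2\Big).
\end{equation}

\begin{lemma}\label{lem:sakai}
For any five distinct indices, written as $1,\dots,5$, we have on $X$
\[
 Q\Big(\vp\Big(\frac{\al_1-\al_2}2\Big),f_{1234},f_{1245},f_{1235};\al_3,\al_4,\al_5\Big)=0.
\]
The same holds if the three index sets are replaced by their complements.
\end{lemma}
\begin{proof}
Put $\eta=\frac{\al_1-\al_2}2$.
By \eqref{eq:fibre}, the function $F_{\al_i\al_j}(f_{12ij})$ has divisor $E_{1i}+E_{2j}-E_{1j}-E_{2i}$.
The product over $(i,j)=(3,4),(4,5),(5,3)$ has divisor zero and is thus constant.
By \eqref{eq:fn}, the three functions $f_{12ij}$ have the form \eqref{eq:seed} on $D$, so the constant is $1$.
For the complements, replace $(v,\ka)$ by $(v+\frac\ka2,-\ka)$.
This reverses the signs of all differences $\al_i-\al_j$, which only changes the sign of $Q$.
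\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{lem:mirror}
For every admissible $P$ there is a periodic net on which the dihedral group acts by symmetries, such that the following hold in every cell.
\begin{itemize}
\item[(a)] The surface at each of the two nodes is trivial, and the mirror fixing that node acts on $\Gamma\times\bbP^1$ through the first factor only.
\item[(b)] For $|I|=4$, the surface at $\bo_I$ is semistable and $u(\bo_I)=f_I(P)$.
\item[(c)] At each of the two nodes, the eight edges of the cell have distinct centres in $\bbP^1$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: construction.}
Put $\bh=\ep_1+\dots+\ep_8$, so that $\zero$ and $\bh$ are the nodes of a cell.
Let $S_\zero$ be trivial, and choose distinct centres in the directions $1,2,3$.
The surface $S_{\bmm_0}$ is stable by Lemma \ref{lem:trivial}.
Choose the centres in the directions $4,5$ to have the values $f(P),g(P)$.
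The exceptional locus in Lemma \ref{lem:stable}(ii) is the image of $D$ under $(f,g)$.
Since $P$ is admissible, $S_{\bmm_1}$ is stable.
By (B1) and Lemma \ref{lem:trivial}(ii), we can then choose centres in the directions $6,7,8$ which make $S_\bh$ trivial.

Let $\sigma_0$ act by $(z,y)\mapsto(-z,y)$ on $S_\zero$, and let $\sigma_{1/2}$ act by $(z,y)\mapsto(\de-z,y)$ on $S_\bh$.
These involutions preserve the markings.
The images of our chain under the group they generate join into a chain along an increasing path which crosses every wall.
The resulting net has the dihedral symmetry and is therefore periodic.
Its first cell satisfies (a), and it satisfies (b) for $I=1234$ and $I=1235$.

\emph{Step 2: inside a cell.}
Suppose that a cell satisfies (a), and that (b) holds for two sets with three common elements.
We claim that it satisfies (b) and (c).

Let $y_i$ be the centres at the lower node.
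If (b) holds for $I$, then the $y_i$, $i\in I$, are distinct.
Otherwise Lemma \ref{lem:trivial}(iv) and \eqref{eq:fibre} would put $P$ on an exceptional curve.
Now let (b) hold for $1234$ and $1235$.
No three of $y_1,y_2,y_4,y_5$ coincide, so the surface at $\bo_{1245}$ is semistable.
Also $u(\bo_{12})=\vp(\frac{\al_1-\al_2}2)$.
By Lemmas \ref{lem:Q} and \ref{lem:sakai}, $u(\bo_{1245})$ and $f_{1245}(P)$ satisfy the same equation \eqref{eq:leg}.
Its other two legs are finite and non-zero, because their zeros and poles on $X$ are exceptional curves.
Hence (b) holds for $1245$.

A pair of sets as in the claim is the same as a flag $K\subset J$ with $|K|=3$ and $|J|=5$.
We have shown that (b) passes from one flag to every flag with the same $J$.
The same argument at the upper node passes it to every flag with the same $K$.
These moves connect all flags, which proves (b).
The first observation, applied at both nodes, now gives (c).

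\emph{Step 3: from a cell to its neighbours.}
Let a cell with lower node $\bo(v,c)$ satisfy (a)--(c), and choose two indices, say $1,2$.
We may take $y_1=0$ and $y_2=\infty$.
The node $\bo(v+\ka_{12},c)$ is reached from $\bo(v,c)$ by crossing the walls of the edges $1,2$ and their mirror images.
By (a), these are the transformations over $\al_i$ and $2c\de-\al_i$, both with centre $y_i$, for $i=1,2$.
They give the marked surface $(\cO(-2;-2c\de)^{\oplus2},-4c\de)$, which is trivial.
Its fibre coordinate is
\[
 y\,\frac{\vp(z-c\de)-\vp(\al_2-c\de)}{\vp(z-c\de)-\vp(\al_1-c\de)},
\]
which is invariant under $\sigma_c$.

Thus the cell with this new lower node and the old upper node satisfies (a).
It contains the old vertices $\bo_{1234}$ and $\bo_{1235}$, so it satisfies (b) and (c) by Step 2.
In the same way we can keep the lower node and move the upper one.
Since the vectors $\ka/2$ generate $\Lambda$, these moves connect all cells between the heights $0$ and $\frac12$.
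The remaining cells are their images under the dihedral group.
\end{proof}

\section{Construction of the lattices for the reducible types}\label{sec:q}
In this section, we replace $\Gamma$ by $\bbP^1$ and the shift of $z$ by $x\mapsto qx$.
Its two fixed points give the directions $\ep_0$ and $\ep_\infty$.

\subsection{Linear $q$-difference systems}
Fix a type in Table \ref{tab:types} and put $2d=|\bp|$, so that there are $d-2$ scalar ends.
Take parameters $x_1,\dots,x_N,\theta_0^\pm,\theta_\infty^\pm\in\bbC^\ast$.
At a scalar end $\ast$ we require $\theta_\ast^+=\theta_\ast^-=\theta_\ast$.
Apart from this, the parameters are multiplicatively independent.
Put
\begin{equation}\label{eq:q}
 q=\frac{\theta_\infty^+\theta_\infty^-}{\theta_0^+\theta_0^-}\prod_{i=1}^N(-x_i),\qquad
 \Delta(x)=q^{-1}\theta_\infty^+\theta_\infty^-\,x^{r_0}\prod_{i=1}^N(x-x_i).
\end{equation}

Let $V=\cO\oplus\cO(-1)$ on $\bbP^1$, with frames $(e_1,e_2)$ over $\bbC$ and $(e_1,e_2/x)$ at $\infty$.
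Consider the polynomial $2\times2$ matrices $C(x)$ with determinant $\Delta$ for which
\[
 C_0=C(0),\qquad C_\infty=\lim_{x\to\infty}x^{-d}\diag(1,qx)\,C(x)\diag(1,x)^{-1}
\]
exist and satisfy the following conditions.
At a scalar end, $C_\ast=\theta_\ast I$.
At any other end, $\tr C_\ast=\theta_\ast^++\theta_\ast^-$ if $r_\ast=0$, and $\tr C_\ast=\theta_\ast^+$ if $r_\ast>0$.
Let $\cM$ be the set of these matrices modulo $C(x)\mapsto R(qx)C(x)R(x)^{-1}$, $R\in{\rm Aut}(V)$.

Define an operator on rational sections of $V$ by $(\cA Y)(qx)=C(x)Y(x)$.
At a non-scalar end, neither eigenvalue of $C_\ast$ is a power of $q$ times the other.
Solving order by order, we obtain a basis $\phi_\ast^\pm$ of the formal stalk of $V$ with
\begin{equation}\label{eq:formal}
\begin{aligned}
 \cA\phi_0^+&=\theta_0^+\phi_0^+,&\cA\phi_0^-&=\theta_0^-(x/q)^{r_0}\phi_0^-,\\
 \cA\phi_\infty^+&=\theta_\infty^+(x/q)^d\phi_\infty^+,\quad&\cA\phi_\infty^-&=\theta_\infty^-(x/q)^{d-r_\infty}\phi_\infty^-.
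\end{aligned}
\end{equation}
No line in $\bbC(x)^2$ is invariant under $\cA$.
Indeed, comparing its scalar equation at $0$ and $\infty$ would give $\theta_0^\pm\in q^{\bbZ}\theta_\infty^\pm\prod_{i\in I}(-x_i)$ for some signs and some set $I$.
This contradicts independence, since $q$ has even total degree in $\theta_0^\pm$.

\begin{lemma}\label{lem:moduli}
We have $\cM\cong X\setminus D$ for a generic Sakai surface $X$ of the chosen type, and every such surface occurs.
The period map identifies $D^\perp$ with a fixed primitive sublattice of the lattice of monomials in $-x_i$ and $-\theta_\ast^\pm$.
These monomials are unchanged by a common rescaling of the $\theta_\ast^\pm$, and the period of $D$ is $q$.
\end{lemma}

The proof is in Appendix \ref{sec:app}.

\subsection{Discrete Painlev\'e equations}
We define bundles $V_\bl$ inside the space of rational sections of $V$.
Along $q^{\bbZ}x_i$, the bundle $V_\bl$ agrees with $\cA^{l_i}V$, and elsewhere on $\bbC^\ast$ it agrees with $V$.
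Its formal stalks at the ends are spanned by $(\phi_0^+,x^{l_0}\phi_0^-)$ and $(\phi_\infty^+,x^{-l_\infty}\phi_\infty^-)$.
At a scalar end we take an arbitrary basis $\phi_\ast^\pm$.
There the lattice has $l_\ast=0$, but we also use $l_\ast=1$ as an auxiliary value.
Then $V_{\bl+\ep_i}\subset V_\bl$ has colength one, at the point $q^{l_i+1}x_i$, $0$ or $\infty$, and
\begin{equation}\label{eq:AV}
 \deg V_\bl=-1-|\bl|,\qquad \cA V_\bl=V_{\bl+\bp}(d\cdot\infty).
\end{equation}

\begin{lemma}\label{lem:schl}
For even $\bmm$, the passage from $(V,\cA)$ to $(V_\bmm(\frac{|\bmm|}2\cdot\infty),\cA)$ is a translation \eqref{eq:transl}.
Every $t$ is obtained in this way.
\end{lemma}
\begin{proof}
The new bundle has degree $-1$.
Suppose that the degrees of its summands differ by $e\ge3$.
Then the lower left entry of $\cA$ is a section of $\cO(d-e)$ vanishing at the $d-2$ scalar ends.
It is therefore zero, which gives an invariant line.
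So the new bundle is isomorphic to $V$.
By \eqref{eq:formal}, we obtain a point of the space $\cM'$ with parameters
\begin{equation}\label{eq:shiftpar}
 q^{m_i}x_i,\quad \theta_0^+,\quad q^{-m_0}\theta_0^-,\quad q^{-|\bmm|/2}\theta_\infty^+,\quad q^{m_\infty-|\bmm|/2}\theta_\infty^-.
\end{equation}
The construction uses only finite jets of the $\phi_\ast^\pm$ and works in families.
It is inverted by $-\bmm$, so it is an isomorphism $X\setminus D\to X'\setminus D'$.

This extends to an isomorphism $X\to X'$.
Indeed, on a minimal resolution of the birational map, a $(-1)$-curve contracted to a point of either surface would be the strict transform of a boundary component of the other.
Such a transform has self-intersection at most $-2$.

The isomorphism preserves periods up to inversion, and inversion is excluded because $D$ and $D'$ both have period $q\ne q^{-1}$.
By \eqref{eq:shiftpar}, each period monomial is multiplied by a power of $q$.
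Since the period map is injective, the action on $D^\perp$ has the form \eqref{eq:transl}.

Conversely, by primitivity, any $t$ extends to the lattice of all monomials.
It thus comes from multiplying the parameters by integer powers of $q$ in a way which preserves the first formula of \eqref{eq:q}.
After a common rescaling of the $\theta_\ast^\pm$, every such change is of the form \eqref{eq:shiftpar}.
\end{proof}

\subsection{Lax matrices}
We call a bundle \emph{balanced} if the degrees of its summands differ by at most one.
For a very general point of $\cM$, all the $V_\bl$ are balanced.
For odd degree this was shown in the last proof.
If a neighbour of $V$ is unbalanced, then $\cO\subset V$ passes through the corresponding centre.
That centre is the kernel or the image of $C(x_i)$, or an eigenline of $C_0$ or $C_\infty$.
In each case the lower left entry of this matrix vanishes, which happens only on a curve in $\cM$ (see Appendix \ref{sec:app}).
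By Lemma \ref{lem:schl}, the same applies at every even $\bmm$.
Finally, very general choices of $\phi_\ast^+$ at the scalar ends, made one after the other, make the auxiliary bundles balanced too.

\begin{lemma}\label{lem:frames}
Put $\mu^2=x$.
For a very general point of $\cM$ there are bases $\Psi_\bl$ of $\bbC(\mu)^2$ and a nowhere vanishing function $U$ such that $\Psi_{\bl+\ep_i}=M_i(\bl)\Psi_\bl$ in every direction.
Here the $M_i$ are the matrices \eqref{eq:M}, and $\al_i(l)^{-2}=q^{l+1}x_i$.
\end{lemma}
\begin{proof}
If $V_\bmm$ has odd degree, let $Y_\bmm$ generate its summand of larger degree over $\bbC$.
It is unique up to a constant.
If $V_\bl\cong\cO(j)^2$, the two-dimensional space $H^0(V_\bl(-j\cdot\infty))$ contains the vectors
\begin{equation}\label{eq:vectors}
 Y_{\bl+\ep_i}\ \ (i=1,\dots,N,0,\infty),\qquad xY_{\bl-\ep_0},\qquad Y_{\bl-\ep_\infty},
\end{equation}
whenever they are defined, and they give the centres of the corresponding edges.
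Any two of them are independent.
For edges over the same end this follows from the definition of the stalks.
For edges over different points, dependence would make the opposite vertex of their face unbalanced.
Hence any three satisfy a linear relation with non-zero constant coefficients.

Put
\[
 \Psi_\bl=\begin{pmatrix}Y_{\bl+\ep_\infty}\\ \mu^{-1}Y_{\bl+\ep_0}\end{pmatrix}\ \text{ if }\ve(\bl)=1,\qquad
 \Psi_\bl=\begin{pmatrix}\mu^{-1}Y_{\bl+\ep_0+\ep_\infty}\\ Y_\bl\end{pmatrix}\ \text{ if }\ve(\bl)=0.
\]
Use the relations among the vectors \eqref{eq:vectors} at $\bl+\ep_0+\ep_\infty$ and $\bl$ in the first case, and at $\bl+\ep_\infty$ and $\bl+\ep_0$ in the second.
They give
\[
 \Psi_{\bl+\ep_i}=\begin{pmatrix}\mathsf a\mu&\mathsf b\\ \mathsf c&\mathsf d\mu\end{pmatrix}\Psi_\bl
\]
with constants $\mathsf a,\mathsf b,\mathsf c,\mathsf d$.
These are non-zero, with the following exceptions: $\mathsf d=0$ if $i=\infty$; $\mathsf c=0$ if $i=0$ and $\ve=1$; $\mathsf b=0$ if $i=0$ and $\ve=0$.
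Since $\mu\det\Psi_\bl$ generates $\det V_\bl$ over $\bbC$, the determinants of these matrices in the directions $i\le N$, $\infty$ and $0$ have the forms $\mathsf e(\al_i^2\mu^2-1)$, $-\mathsf e$ and $\mathsf e\mu^2$ with $\mathsf e\ne0$.

Let $\mathsf f$ be $\mathsf b$ if $\ve=1$, and $\mathsf c$ if $\ve=0$.
On each face, compare the leading terms, the determinants and the constant terms of the two products.
This shows that $\mathsf a$, $\mathsf e$ and $\mathsf f$ are multiplicative cocycles on the lattice, and hence coboundaries.
Rescaling the two components of each $\Psi_\bl$ changes $\mathsf f$ by the coboundary of one of the two factors, and $\mathsf e$ by that of their product.
We can therefore arrange $\mathsf e=\mathsf f=1$.
Now define $U$ by $\mathsf a=\al_iU_i/U$, where $\al_0=\al_\infty=1$.
The determinants then force the remaining entries to be those of \eqref{eq:M}.
\end{proof}

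The remaining choices in this proof rescale $U$ separately on the even and odd vertices.

\section{Proofs of Theorems \ref{thm:cube}, \ref{thm:lax} and \ref{thm:q}}\label{sec:proofs}
In this section, we read off the reductions and their Lax pairs from the lattices of \S\ref{sec:Q4} and \S\ref{sec:q}.

\subsection{Proof of Theorem \ref{thm:cube}}
Part (i) is contained in Lemma \ref{lem:periodic}.
For (ii), we evaluate the net of Lemma \ref{lem:mirror} on the staircase.
Row 1 of Table \ref{tab:stair} holds by property (b), and row 5 is its image under $\sigma_{1/2}$.

At the node $\bh$, the edges $-\ep_i$ and $+\ep_{-i}$ are mirror images.
For $i=6,7,8$, they have the parameters $\frac\de2\pm c_i$ and, by (a), a common centre $y_i$.
The three centres are distinct by (c).
Each of $\bmm_1,\dots,\bmm_4$ is reached from $\bh$ by one edge from each of the three pairs.
So its surface is stable, by Lemma \ref{lem:trivial}(ii).

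Consider the face of the staircase in the directions $\pm i$, and let $\frac\de2+z'$ and $\frac\de2+z''$ be the parameters used from the other two pairs.
The first even vertex of this face is reached from $\bh$ by these two edges alone.
The second needs in addition both edges of the pair $i$.
By Lemma \ref{lem:trivial}, the two values are $\vp(\frac{z'-z''}2)$ and $\vp(\frac{z'+z''}2)$.
For $r=2,3,4$ we have $(z',z'')=(c_7,c_8)$, $(-c_6,c_8)$, $(-c_6,-c_7)$, which gives rows 2--4.

At the node $\one$, the same argument applies to the edges $-\ep_{-i}$ and $+\ep_i$, $i=1,2,3$, whose parameters are $\de\mp c_i$.
It shows that $S_{\bmm_5},\dots,S_{\bmm_8}$ are stable, and it gives rows 6--8.
Thus the special values lie in $\cU$, and the net attached to them by Lemma \ref{lem:periodic} is the net of Lemma \ref{lem:mirror}.

This computation used only (a)--(c), which hold in every cell.
It therefore applies to the staircase shifted by $\bo(v,c)$.
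The edge parameters there are those belonging to $a+\de v$, all increased by $c\de$.
The values in rows 1 and 5 are $f_{n'+2v}(P)$ and $f_{n''+2v}(P)$.
All sixteen surfaces are semistable, so the corresponding functions $u(\bl)$ are regular by Lemma \ref{lem:periodic}.
Comparison with \eqref{eq:Tv} proves (ii).
\qed

\subsection{Proof of Theorem \ref{thm:lax}}
We keep the same net.
For odd vertices with stable surfaces, let $R_{\bmm',\bmm}(z)\in{\rm PGL}_2$ be the identification of the fibres over $z$, in the coordinates $\psi_z$.
The symmetry $\bl\mapsto\bl+\one$ carries $\psi_z$ to $\psi_{z+\de}$.
Hence $R_{\bmm'+\one,\bmm+\one}(z)=R_{\bmm',\bmm}(z-\de)$, and
\begin{equation}\label{eq:cocycle}
 R_{\bmm'+\one,\bmm'}(z)\,R_{\bmm',\bmm}(z)=R_{\bmm',\bmm}(z-\de)\,R_{\bmm+\one,\bmm}(z).
\end{equation}
Take $\bmm=\bmm_0$ and $\bmm'=\bmm_0+\bo(v,c)$, and let $B_v$ represent $R_{\bmm',\bmm}$.
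By Lemma \ref{lem:face} and the preceding proof, $R_{\bmm+\one,\bmm}(z)\propto A(z)$.
Likewise $R_{\bmm'+\one,\bmm'}(z)\propto\overline A(z-c\de)$ when $(\overline f,\overline g)$ is given by $T_v$.
In that case \eqref{eq:cocycle} is \eqref{eq:compat}.

Next we factorize $B_v$.
In a cell, the vertices $\bo_K$ and $\bo_J$ with $|K|=3$ and $|J|=5$ carry stable surfaces, by (c).
If $K\subset J$, they lie on a face whose two values are of the form $f_n(P)$.
By Steps 2 and 3 of Lemma \ref{lem:mirror}, these faces connect all such vertices in the cells between two consecutive heights.
Rows 2--4 of the staircase lead from a cell below height $\frac12$ to a cell above it.
We thus obtain a sequence of faces from $\bmm$ to $\bmm'$, independent of $P$, and Lemma \ref{lem:face} gives the factorization.

Conversely, suppose that \eqref{eq:compat} holds for some $(\overline f,\overline g)$.
Then $\overline A$ is generically invertible, and it is proportional to the matrix formed with $T_v(a,f,g)$.
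Evaluate $\overline A$ at $z=a_4+\de v_4+\frac\de2$.
By \eqref{eq:detL}, the factors $L_2,\dots,L_8$ are invertible there, while $L_1$ has rank one and kernel $(\overline f:1)$.
So $\overline f$ is determined by the class of $\overline A$ up to scalars.
The point $z=a_5+\de v_5+\frac\de2$ determines $\overline g$ in the same way.
\qed

\subsection{Proof of Theorem \ref{thm:q}}
Identify $P$ with a point of $\cM$ by Lemma \ref{lem:moduli}.
The function $U$ of Lemma \ref{lem:frames} satisfies \eqref{eq:HD}.
Extend $\cA$ by $\cA(\mu Y)=p^{-1}\mu\,\cA Y$, and choose the square roots so that $\al_i(l)=p^{-l}\al_i(0)$.
By \eqref{eq:AV}, $\cA Y_\bmm$ is a constant multiple of $Y_{\bmm+\bp}$.
Hence $\Psi_{\bl+\bp}=G(\bl)\,\cA\Psi_\bl$ with constant diagonal matrices $G(\bl)$, and
\begin{equation}\label{eq:MG}
 M_i(\bl+\bp;\mu)\,G(\bl)=G(\bl+\ep_i)\,M_i(\bl;\mu/p).
\end{equation}
The entries $\mathsf f=1$ and the determinants in \eqref{eq:MG} give constants $\rho,\la$ such that
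\[
 \rho\,G(\bl)=\diag(\la q^{l_0},1)\ \text{ if }\ve=1,\qquad
 \rho\,G(\bl)=\diag(1,\la q^{l_0})\ \text{ if }\ve=0.
\]
The upper left entries show that $U(\bl+\bp)/(U(\bl)G_{11}(\bl))$ is constant in the directions $1,\dots,N$, and is divided by $p$ in the directions $0$ and $\infty$.
This is \eqref{eq:red}.

For even $\bmm$ we now have $\cA\Psi_\bmm=\rho A_\bmm\Psi_\bmm$.
The upper left entry of $A_\zero$ has constant term $1$ and leading coefficient $\nu\prod\al_i(0)$.
Comparing these and the determinant with \eqref{eq:q} and the eigenvalues of $C_0$ and $C_\infty$, we find
\[
 \rho=p\,\theta_0^+,\qquad
 \nu=\frac{\theta_\infty^+}{q^{d+1}\theta_0^+\prod_i\al_i(0)},\qquad
 \la=(-1)^{r_0}p^{2r_0+1}\frac{\theta_0^+}{\theta_0^-}.
\]
In particular, $\la$ and $\nu$ do not depend on $P$.
The sections $Y_\zero$ and $Y_{\ep_0+\ep_\infty}$ form a frame $(e_1,e_2)$ of $V$.
So $A_\zero$ determines the class of $C$, and hence $P$.
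This proves (i), and (ii) is Lemma \ref{lem:schl}.
Applying $\cA$ to $\Psi_\bmm=B_\bmm\Psi_\zero$ gives the identity in (iii).
It determines $A_\bmm$, and therefore the translated point.

Suppose finally that there is no scalar end, so that $|\bp|=4$.
Four values of $U$ modulo the two rescalings define a rational map from $X$ to $(\bbC^\ast)^2$.
The rescalings conjugate $A_\zero$ by a constant diagonal matrix, so by (i) this map is injective on very general points.
It is therefore birational.

Starting from a periodic increasing path, the face equations determine $U$ on the sublattice spanned by the directions which occur in $\bp$.
If $\infty$ does not occur, put $w=1/(UU_\infty)$.
If $0$ does not occur, put $w=(U_0/U)^{2\ve-1}$.
In either case, \eqref{eq:HD} expresses the differences of $w$ along the path through known values of $U$.
By \eqref{eq:red}, one period multiplies $w$ by an element of $\pm p^{\bbZ}\theta_\ast^-/\theta_\ast^+$, where $\ast$ is the direction in question.
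This multiplier is not $1$, so $w$ is determined, and with it the next layer.
The same argument for $1/w$ determines the preceding layer.
This proves (iv).
\qed

\section{Concluding remarks}\label{sec:end}
We have extended the reduced hypercube structure and the factorized Lax pairs of \cite{JNS2} to all translations on the generic elliptic and multiplicative Sakai surfaces.
For $A_3^{(1)}$ and the more degenerate types, the reduced lattice system is equivalent to the Painlev\'e system.
For the higher types it has more degrees of freedom.
The Painlev\'e system is then its restriction to an invariant surface (types $A_0^{(1)}$ and $A_0^{(1)\ast}$), or is carried by special solutions which also depend on the lines chosen at the scalar ends (types $A_1^{(1)}$ and $A_2^{(1)}$).

The additive surface types are not treated here, nor are special values of the root variables.
We also do not know whether sixteen is the smallest period for which $Q4$ yields the elliptic equation with all its parameters.

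\appendix
\section{Proof of Lemma \ref{lem:moduli}}\label{sec:app}
In this appendix, we describe $\cM$ in the coordinates of Jimbo and Sakai \cite{JS}.

Since there is no invariant line, $C_{21}$ is a non-zero section of $\cO(d-1)$.
It vanishes at the $d-2$ scalar ends and has one further zero $f\in\bbP^1$.
Suppose that $f\ne\infty$, and put $g=C_{11}(f)$ and $g'=C_{22}(f)$.
After a diagonal gauge transformation, we can write
\begin{align*}
 &C_{21}=x-f,&&C_{11}=g+(x-f)h_1,\quad C_{22}=g'+(x-f)h_2&&\text{($0$ not scalar)},\\
 &C_{21}=x(x-f),&&C_{jj}=\theta_0+x\big(g_j+(x-f)h_j\big)&&\text{($0$ scalar)}.
\end{align*}
The polynomials $h_j$ are linear, or quadratic with prescribed leading coefficients if $\infty$ is scalar.
The remaining gauge transformations add $(b(qx),-b(x))$ to $(h_1,h_2)$, where $b$ is any linear polynomial.
They act freely, with invariants
\[
 w=h_1(0)+h_2(0),\qquad w_\infty=\frac{dh_1}{dx}(0)+q\frac{dh_2}{dx}(0).
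\]
The determinant fixes $C_{12}$.
The condition at $\infty$ fixes $w_\infty$, through the trace of $C_\infty$ or, at a scalar end, through the vanishing of its upper right entry.

It remains to impose that $C_{12}$ is a polynomial, together with the condition at $0$.
If $0$ is not scalar, this gives the surface
\begin{equation}\label{eq:chart1}
 gg'=\Delta(f),\qquad g+g'-\tr C_0=fw.
\end{equation}
If $0$ is scalar, the equation $C_{12}(0)=0$ determines $w$, which enters it with coefficient $\theta_0$.
We are left with
\begin{equation}\label{eq:chart2}
 \theta_0(g_1+g_2)+fg_1g_2=\frac{\Delta(f)-\theta_0^2}f,\qquad g=\theta_0+fg_1.
\end{equation}
The part $f\ne0$ of $\cM$ has the same description in the coordinate $1/x$, with the diagonal entries $x^{-d}C_{11}$ and $qx^{-d}C_{22}$.

Over $f\in\bbC^\ast$, these surfaces are $gg'=\Delta(f)$.
This is the blow-up of the points $(x_i,0)$ with the strict transform of $g=0$ removed.
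Over $f=0$, \eqref{eq:chart1} blows up the two smooth points of $gg'=\Delta(f)$ at which $g+g'=\tr C_0$, and removes the rest of that fibre.
Equation \eqref{eq:chart2} does the same at the single point $g=\theta_0$.

Consider therefore the toric surface whose rays $({\rm ord}\,f,{\rm ord}\,g)$ are
\[
 (0,1),\qquad(1,j)\ \ (0\le j\le r_0),\qquad(0,-1),\qquad(-1,j-d)\ \ (0\le j\le r_\infty).
\]
Blow up the following boundary points, counting the two points at a scalar end as one:
\[
\begin{array}{c|ccccc}
 \text{ray}&(0,1)&(1,0)&(1,r_0)&(-1,-d)&(-1,r_\infty-d)\\ \hline
 \text{coordinate}&f&1/g&f^{r_0}/g&g/f^d&g/f^{d-r_\infty}\\
 \text{value}&x_i&1/\theta_0^+&1/\theta_0^-&\theta_\infty^+&\theta_\infty^-
\end{array}
\]
The charts show that $\cM$ is the complement of the strict transform of the toric boundary.

The components $g=0$ and $g=\infty$ now have self-intersection $-d$.
A non-scalar end contributes $r_\ast+1$ components of self-intersection $-2$.
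A scalar end contributes one $(-1)$-curve, which we contract.
The result is a Sakai surface $X$ whose boundary $D$ is a cycle of $(-2)$-curves, of length $2,3,\dots,8$ in the successive columns of Table \ref{tab:types}.
In the last column, the rays carrying blown-up points span a sublattice of index $1$ for $(1,3)$ and of index $2$ for $(2,2)$.
This index is the order of the torsion subgroup of ${\rm Pic}(X\setminus D)$, so both types with eight components occur.

Finally, we use the standard description of the periods of a toric model (see \cite{GHK}).
Let the blown-up points have rays $\bm v_j$ and values $t_j$ as in the table above.
Intersection with the exceptional curves identifies $D^\perp$ with the primitive lattice $\{(n_j):\sum n_j\bm v_j=0\}$.
For one orientation of $D$, the period of $(n_j)$ is $\prod(-t_j)^{n_j}$.
The first component of the relation $\sum n_j\bm v_j=0$ says that this monomial is unchanged by a common rescaling of the $\theta_\ast^\pm$.
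The class $D$ has $n_j=2$ at a scalar end and $n_j=1$ elsewhere, so its period is $q$.
By primitivity, every injective period map arises from independent parameters.
Since the period map determines the surface within its type \cite{Sakai,GHK}, every generic $X$ occurs.
\qed

\begin{thebibliography}{99}
\bibitem{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} 233 (2003), 513--543.
\bibitem{AS} V.~E. Adler and Yu.~B. Suris, $Q_4$: integrable master equation related to an elliptic curve, \emph{Int. Math. Res. Not.} (2004), 2523--2553.
\bibitem{AB} D. Arinkin and A. Borodin, Moduli spaces of $d$-connections and difference Painlev\'e equations, \emph{Duke Math. J.} 134 (2006), 515--556.
\bibitem{Atiyah} M.~F. Atiyah, Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc.} (3) 7 (1957), 414--452.
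\bibitem{AHJN} J. Atkinson, P. Howes, N. Joshi and N. Nakazono, Geometry of an elliptic difference equation related to Q4, \emph{J. London Math. Soc.} 93 (2016), 763--784.
\bibitem{AY} J. Atkinson and Y. Yamada, Quadrirational Yang--Baxter maps and the elliptic Cremona system, arXiv:1804.01794.
\bibitem{Boll} R. Boll, Classification of 3D consistent quad-equations, \emph{J. Nonlinear Math. Phys.} 18 (2011), 337--365.
\bibitem{BK} I. Burban and B. Kreussler, Derived categories of irreducible projective curves of arithmetic genus one, \emph{Compos. Math.} 142 (2006), 1231--1262.
\bibitem{CKZ} V. Caudrelier, P.~H. van der Kamp and C. Zhang, Integrable boundary conditions for quad equations, open boundary reductions and integrable mappings, \emph{Int. Math. Res. Not.} (2022).
\bibitem{FMW} R. Friedman, J.~W. Morgan and E. Witten, Vector bundles over elliptic fibrations, \emph{J. Algebraic Geom.} 8 (1999), 279--401.
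\bibitem{GHK} M. Gross, P. Hacking and S. Keel, Moduli of surfaces with an anti-canonical cycle, \emph{Compos. Math.} 151 (2015), 265--291.
\bibitem{HHNS} M. Hay, P. Howes, N. Nakazono and Y. Shi, A systematic approach to reductions of type-Q ABS equations, \emph{J. Phys. A} 48 (2015), 095201.
\bibitem{Hie} J. Hietarinta, Searching for CAC-maps, \emph{J. Nonlinear Math. Phys.} 12 (2005), suppl.~2, 223--230.
\bibitem{JS} M. Jimbo and H. Sakai, A $q$-analog of the sixth Painlev\'e equation, \emph{Lett. Math. Phys.} 38 (1996), 145--154.
\bibitem{JN} N. Joshi and N. Nakazono, Lax pairs of discrete Painlev\'e equations: $(A_2+A_1)^{(1)}$ case, arXiv:1503.04515.
\bibitem{JNS1} N. Joshi, N. Nakazono and Y. Shi, Lattice equations arising from discrete Painlev\'e systems (I): $(A_2+A_1)^{(1)}$ and $(A_1+A_1')^{(1)}$ cases, arXiv:1401.7044.
\bibitem{JNS2} N. Joshi, N. Nakazono and Y. Shi, Lattice equations arising from discrete Painlev\'e systems. II. $A_4^{(1)}$ case, arXiv:1603.09414.
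\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, Geometric aspects of Painlev\'e equations, \emph{J. Phys. A} 50 (2017), 073001.
\bibitem{MZ} A. Mostovskii and A. Zotov, Classical elliptic ${\rm BC}_1$ Ruijsenaars--van Diejen model: relation to Zhukovsky--Volterra gyrostat and 1-site classical XYZ model with boundaries, arXiv:2601.06826.
\bibitem{Murata} M. Murata, Lax forms of the $q$-Painlev\'e equations, \emph{J. Phys. A} 42 (2009), 115201.
\bibitem{Nak1} N. Nakazono, Higher-order generalizations of the $A_6^{(1)}$- and $A_4^{(1)}$-surface type $q$-Painlev\'e equations, arXiv:2304.03467.
\bibitem{Nak2} N. Nakazono, A higher-order generalization of an $A_4^{(1)}$-surface type $q$-Painlev\'e equation with $\widetilde W((A_{2N}\rtimes A_1)^{(1)}\times A_1^{(1)})$ symmetry, arXiv:2312.16431.
\bibitem{Nijhoff} F.~W. Nijhoff, Lax pair for the Adler (lattice Krichever--Novikov) system, \emph{Phys. Lett. A} 297 (2002), 49--58.
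\bibitem{Ormerod} C.~M. Ormerod, Reductions of lattice mKdV to $q$-P$_{\rm VI}$, \emph{Phys. Lett. A} 376 (2012), 2855--2859.
\bibitem{OR} C.~M. Ormerod and E.~M. Rains, Commutation relations and discrete Garnier systems, \emph{SIGMA} 12 (2016), 110.
\bibitem{ORell} C.~M. Ormerod and E.~M. Rains, An elliptic Garnier system, \emph{Comm. Math. Phys.} 355 (2017), 741--766.
\bibitem{Rains} E.~M. Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.
\bibitem{RCG} A. Ramani, A.~S. Carstea and B. Grammaticos, On the non-autonomous form of the $Q_4$ mapping and its relation to elliptic Painlev\'e equations, \emph{J. Phys. A} 42 (2009), 322003.
\bibitem{Sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.} 220 (2001), 165--229.
\bibitem{SakaiA2} H. Sakai, Lax form of the $q$-Painlev\'e equation associated with the $A_2^{(1)}$ surface, \emph{J. Phys. A} 39 (2006), 12203--12210.
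\bibitem{Yamada} Y. Yamada, A Lax formalism for the elliptic difference Painlev\'e equation, \emph{SIGMA} 5 (2009), 042.
\end{thebibliography}

\end{document}
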